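\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Maximizers for Sobolev--Strichartz inequalities]{Existence and non-existence of maximizers for Sobolev--Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35L05, 42B10}
\keywords{Strichartz estimates, maximizers, endpoint estimates}

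\begin{abstract}
For a general homogeneous propagator, we show that Sobolev--Strichartz inequalities have maximizers as soon as the time exponent can be lowered, with no sign condition on the regularity and also for non-Hilbertian data. We then show that this hypothesis cannot be removed. For every flow with integrable dispersion and every large $q$, the best constant in the endpoint $L^2_tL^q_x$ estimate is not attained. The same happens in the $\dot H^{1/2}$ estimate for the Dirac equation, whose best constant in three dimensions is $(3/(4\pi))^{1/4}$.
\end{abstract}
\maketitle

\section{Introduction}

Strichartz inequalities are invariant under non-compact groups, so their best constants need not be attained. We study this question for the propagators $U(t)=e^{ith(D)}$, acting on functions $f:\R^d\to\C^n$. Throughout the paper we assume:
\begin{itemize}
\item[(H1)] $h(\xi)$ is a hermitian $n\times n$ matrix, measurable in $\xi$, and there is $k>0$ such that $h(\lambda\xi)=\lambda^kh(\xi)$ for all $\lambda>0$.
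\end{itemize}
For $1<\rho<\infty$, let $X^{s,\rho}$ be the space with norm $\||\xi|^s\widehat f\|_{L^\rho}$, where the Fourier transform is unitary and $\C^n$ has the Euclidean norm. Thus $X^{s,2}=\dot H^s$. We consider the scale-invariant estimate
\begin{equation}\label{eq:main}
\|Uf\|_{L^p_tL^q_x}\le M\|f\|_{X^{s,\rho}},\qquad s=\frac d{\rho'}-\frac dq-\frac kp,
\end{equation}
where $M$ is the best constant. A \emph{maximizer} is a function of norm one which gives equality. The left-hand side of \eqref{eq:main} may be defined through any fixed norm on $\C^n$, or even through any non-zero seminorm. Both sides are invariant under the group $\mathcal G$ generated by the translations, the operators $U(t)$, and the dilation $\delta f(x)=2^{-k/p-d/q}f(x/2)$.

Our starting point is the theorem of Fanelli, Vega and Visciglia \cite[Theorem 1.1]{FVV}. It provides a maximizer when $\rho=2$, $0<s<d/2$ and $p=q$, under the assumption that \eqref{eq:main} also holds, with the same $s$, for a pair $2\le p_1<q_1\le\infty$. Under the same assumption, Fanelli and Visciglia \cite{FV} obtained a profile decomposition in the mixed norms with $p>p_1$. For particular equations with $\rho=2$, see Foschi \cite{F}, Shao \cite{Sh}, Bulut \cite{B} and Ramos \cite{R}. The case $\rho\ne2$ was opened by Stovall \cite{St} for the paraboloid; cones, fractional surfaces and the hyperbolic paraboloid are treated in \cite{NOST,DLY,BOS}. Some of these papers reach critical exponents by exploiting the geometry of the specific surface.

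None of these results covers the endpoint $p=2$ of the range of Keel and Tao \cite{KT}. For the Schr\"odinger flow with $p=2$ and $s=0$, Gon\c calves, Negro and Oliveira e Silva \cite{GNO} recently proved that gaussians are local maximizers if $d\ge6$, and are not if $d=3,4$. We know of no earlier result which decides whether the best constant of an $L^2_tL^q_x$ estimate of the form \eqref{eq:main} is attained.

Our first theorem removes from \cite{FVV} the conditions $p=q$ and $s>0$, as well as the Hilbert structure, and it includes $q=\infty$.

\begin{thm}\label{thm:1}
Assume (H1). Let $\bar\rho=\max\{\rho,\rho'\}$, $\bar\rho<p<\infty$ and $\bar\rho<q\le\infty$. Suppose that, for some $1\le p_0<p$ and with the Euclidean norm on $\C^n$,
\begin{equation}\label{eq:loc}
\|Uf\|_{L^{p_0}_tL^q_x}\le C\|\widehat f\|_{L^\rho}
\quad\text{whenever }\operatorname{supp}\widehat f\subset\{1\le|\xi|\le2\}.
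\end{equation}
Then $M<\infty$ and \eqref{eq:main} has a maximizer. Moreover, every normalized maximizing sequence has a subsequence which converges in $X^{s,\rho}$ after the action of suitable elements of $\mathcal G$.
\end{thm}

\begin{remark}
Let $\rho=2$ and fix a norm on $\C^n$. By Theorem \ref{thm:1} and Bernstein's inequality, among all $r\in(2,\infty)$ for which \eqref{eq:main} holds with $p=q=r$, only the smallest one can fail to have a maximizer. In the setting of \cite{FVV}, the point $(1/r,1/r)$ is interior to the triangle with vertices $(1/p_1,1/q_1)$, $(0,0)$, $(0,1/2)$, and \eqref{eq:loc} follows by interpolation. Hence Theorem \ref{thm:1} contains \cite[Theorem 1.1]{FVV}.
\end{remark}

One would like to drop \eqref{eq:loc} altogether, and to obtain a maximizer for every valid estimate with $s>0$. Our main result shows that this is impossible for a whole class of flows, which includes the classical ones. The additional assumption is:
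\begin{itemize}
\item[(H2)] $h$ is locally Lipschitz in $\R^d\setminus\{0\}$, and there is $\sigma>1$ such that, for every $\beta\in C_c^\infty(\R^d\setminus\{0\})$,
\begin{equation}\label{eq:disp}
\sup_x\Big|\int e^{ix\cdot\xi}e^{ith(\xi)}\beta(\xi)\,d\xi\Big|\le C_\beta(1+|t|)^{-\sigma}.
\end{equation}
\end{itemize}

\begin{thm}\label{thm:2}
Assume (H1), (H2), and let $\rho=2$. There is $q_0<\infty$ with the following property. For $q_0\le q<\infty$ and $2\le p<\infty$, the constant $M$ is finite, and
\[
\text{\eqref{eq:main} has a maximizer}\quad\Longleftrightarrow\quad p>2.
\]
For $q=\infty$, the constant $M$ is finite and attained if $2<p<\infty$, and it is infinite if $p=2$.
\end{thm}

\begin{remark}
When $p=2$, a sum of two distant near-maximizers is again a near-maximizer. This rules out compactness, but says nothing about existence. Our proof shows that, for large $q$, a source of bounded duration in the dual inequality loses a definite amount against a long chain of rearranged copies of itself. This loss is incompatible with the Euler--Lagrange equation. We do not compute $q_0$. The range $2\sigma/(\sigma-1)\le q<q_0$ of the line $p=2$, which includes the sharp admissible endpoint of \cite{KT}, remains open.
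\end{remark}

\begin{example}[Wave and Schr\"odinger equations]
If \eqref{eq:disp} holds for some $\sigma>0$, the $TT^*$ argument and Young's inequality give \eqref{eq:loc}, with $\rho=2$, for
\begin{equation}\label{eq:range}
2<p<\infty,\qquad 2<q\le\infty,\qquad \frac1p+\frac\sigma q<\frac\sigma2 .
\end{equation}
For $h=|\xi|$ we have $\sigma=(d-1)/2$. The same is true of the second order wave equation, which corresponds to $h=\operatorname{diag}(|\xi|,-|\xi|)$ and the seminorm $|u_1+u_2|$. For a non-degenerate quadratic form of any signature, $\sigma=d/2$. Hence all these flows have maximizers in the range \eqref{eq:range}. They have none for $p=2$ and large $q$, if $d\ge4$ (wave) or $d\ge3$ (Schr\"odinger).
\end{example}

\begin{example}[Dirac equation]
Let $d\ge2$ and $h(\xi)=\sum_j\alpha_j\xi_j$, where the $\alpha_j$ are hermitian and $\alpha_i\alpha_j+\alpha_j\alpha_i=2\delta_{ij}$. The conclusions of the previous example hold with $\sigma=(d-1)/2$. On the diagonal they leave out $p=q=2(d+1)/(d-1)$, where $s=1/2$. This case is also left out in \cite[Example 1.2]{FVV}.
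\end{example}

For the wave equation, maximizers exist at this last exponent \cite{F,R}. The Dirac equation behaves differently, so the hypothesis of \cite{FVV} cannot be dropped even on the diagonal.

\begin{thm}\label{thm:3}
Let $h$ be the Dirac symbol, $d\ge2$, $\rho=2$, $p=q=r:=\frac{2(d+1)}{d-1}$, and give $\C^n$ the Euclidean norm. Then \eqref{eq:main} has no maximizer, and $M$ equals the best constant $W_d$ in the scalar inequality
\begin{equation}\label{eq:wave}
\|e^{it|D|}g_++e^{-it|D|}g_-\|_{L^r_{t,x}}\le W_d\big(\|g_+\|_{\dot H^{1/2}}^2+\|g_-\|_{\dot H^{1/2}}^2\big)^{1/2}.
\end{equation}
In particular, $M=(3/(4\pi))^{1/4}$ when $d=3$.
\end{thm}

\begin{remark}
It was observed in \cite[Remark 1.1]{FVV} that existence might depend on the norm of $\C^n$. This does happen. Take $d=3$, $r=4$, the direct sum of the Dirac and half-wave flows, and the norm $(|u'|^4+c|u''|^4)^{1/4}$ on $\C^4\times\C$. The half-wave constant is $(2\pi)^{-1/4}$ and is attained \cite{F}. Hence $M^4=\max\{\frac3{4\pi},\frac c{2\pi}\}$, and a maximizer exists exactly when $c\ge3/2$.
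\end{remark}

The three theorems are proved in the next three sections. We write $\|\cdot\|_{p,q}$ for the norm of $L^p_tL^q_x$. Inner products are linear in the first entry.

\section{Proof of Theorem \ref{thm:1}}

We use a profile decomposition, prepared by a refined estimate and two lemmas. In this section $\|f\|$ is the norm of $X^{s,\rho}$.

Let $P_j$ be the Fourier projection onto $2^j\le|\xi|<2^{j+1}$, and put $v_j[f]=UP_0\delta^jf$. By scaling,
\begin{equation}\label{eq:scal}
\|UP_jf\|_{a,q}=2^{jk(1/p-1/a)}\|v_j[f]\|_{a,q}.
\end{equation}
By \eqref{eq:loc}, the Hausdorff--Young inequality and interpolation, $\|v_j[f]\|_{a,b}\le C\|P_jf\|$ when $(1/a,1/b)$ lies in the closed triangle with vertices $(1/p_0,1/q)$, $(0,0)$, $(0,1/\bar\rho)$. Fix $p_0<p_-<p<p_+<\infty$. Then fix $\theta<1$ so close to $1$ that $\theta p\ge\rho$ and both pairs $(a,b)=(\theta p_\pm,\theta q)$ are allowed. Using the Euclidean norm, define the $\mathcal G$-invariant quantities
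\[
\triple f=\sum_\pm\Big(\sum_j\|v_j[f]\|_{\theta p_\pm,\theta q}^{\theta p}\Big)^{1/(\theta p)}\le C\|f\|,\qquad
\omega(f)=\sup_j\|v_j[f]\|_{\infty,\infty}\le C\|f\|.
\]
The identity $(L^{p_-},L^{p_+})_{\vartheta,p}=L^p$, in the form given by the $J$-method \cite[Chapters 3 and 5]{BeL}, yields
\[
\Big\|\sum_j\varphi_j\Big\|_{L^p}\le C\|(a_j)\|_{\ell^p}\quad\text{whenever}\quad\|\varphi_j\|_{L^{p_\pm}}\le2^{jk(1/p-1/p_\pm)}a_j .
\]
Apply this to $\varphi_j(t)=\|U(t)P_jf\|_{L^q}$, using \eqref{eq:scal} and $\|v\|_{a,q}\le\|v\|_{\theta a,\theta q}^\theta\|v\|_{\infty,\infty}^{1-\theta}$. We obtain
\begin{equation}\label{eq:ref}
\|Uf\|_{p,q}\le C\triple f^{\theta}\,\omega(f)^{1-\theta}.
\end{equation}
In particular $M<\infty$.

The first lemma is a mixed-norm substitute for the Br\'ezis--Lieb lemma \cite{BL}.

\begin{lem}\label{lem:split}
Let $\nu=\min\{p,q\}$. If $f_l\rightharpoonup\phi$ in $X^{s,\rho}$, then
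\begin{align*}
\limsup\triple{f_l-\phi}&\le\limsup\triple{f_l},\\
\limsup\|Uf_l\|_{p,q}^\nu&\le\|U\phi\|_{p,q}^\nu+\limsup\|U(f_l-\phi)\|_{p,q}^\nu .
\end{align*}
\end{lem}

\begin{proof}
The map $(t,x)\mapsto e^{ix\cdot\xi}e^{ith(\xi)}1_{\{1\le|\xi|<2\}}$ is continuous into $L^{\rho'}$. Hence $v_j[f_l]\to v_j[\phi]$ locally uniformly. For a compact set $K$ of triples $(j,t,x)$, we have
\[
|v_j[f_l-\phi]|\le|v_j[f_l]|+1_K|v_j[f_l-\phi]|+1_{K^c}|v_j[\phi]|.
\]
The first claim follows by letting $l\to\infty$ and then enlarging $K$. When $q=\infty$ we use, here and below, that $v_j[\phi]$ and $U\phi$ tend to zero as $|x|\to\infty$ for a.e.\ $t$. This follows from the Riemann--Lebesgue lemma and density.

Let $w_l=U(f_l-\phi)$, and let $I\times B$ be a bounded box. Then $w_l\to0$ in $L^{p_0}(I;L^q(B))$. Indeed, this holds for each dyadic piece, and the pieces with $j\to+\infty$ and $j\to-\infty$ are summable by \eqref{eq:scal}, with $a=p_0$ and $a=\infty$ respectively. By Chebyshev's inequality, there are sets $E_l=I_l\times B$, with $I_l\subset I$ and $|I\setminus I_l|\to0$, such that $\|1_{E_l}w_l\|_{p,q}\to0$. Write
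\[
Uf_l=\big(1_{E_l}U\phi+1_{E_l^c}w_l\big)+\big(1_{E_l^c}U\phi+1_{E_l}w_l\big).
\]
The upper limit of the norm of the second bracket tends to zero as the box increases. To the first bracket we apply $\|a+b\|_{p,q}^\nu\le\|a\|_{p,q}^\nu+\|b\|_{p,q}^\nu$, which holds for disjointly supported $a,b$.
\end{proof}

Each element of $\mathcal G$ has the form $f\mapsto U(t)\delta^jf(\cdot+x)$. We call two sequences $\gamma_l,\gamma_l'\in\mathcal G$ \emph{orthogonal} if the parameters $(j,t,x)$ of $\gamma_l^{-1}\gamma_l'$ tend to infinity. If $g$ is bounded, with compact support in $\R^d\setminus\{0\}$, then
\begin{equation}\label{eq:RL}
\int e^{ix\cdot\xi}e^{ith(\xi)}g(\xi)\,d\xi\to0\qquad\text{as }|t|+|x|\to\infty .
\end{equation}
For $|t|\to\infty$, this holds because the integral is uniformly continuous and belongs to $L^p_tL^q_x$. For bounded $t$ it is the Riemann--Lebesgue lemma. By density, $\gamma_l^{-1}\gamma_l'\phi\rightharpoonup0$ for orthogonal sequences and every $\phi$.

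The second lemma replaces Bessel's inequality. The idea of proving such a bound by interpolation is due to Stovall \cite{St}.

\begin{lem}\label{lem:bessel}
Let $\|f_l\|=1$, let $\gamma_l^1,\dots,\gamma_l^J$ be pairwise orthogonal, and suppose $(\gamma_l^i)^{-1}f_l\rightharpoonup\phi^i$. Then $\sum_i\|\phi^i\|^{\bar\rho}\le1$.
\end{lem}

\begin{proof}
Identify $f$ with $|\xi|^s\widehat f\in L^\rho$. Then $\gamma_l^i$ acts as $g\mapsto W_l^i(\xi)(\lambda_l^i)^{d/\rho}g(\lambda_l^i\xi)$, with $W_l^i(\xi)$ unitary. Let $\psi^i$ be simple functions with compact support in $\R^d\setminus\{0\}$, and set $\psi_l^i=(\lambda_l^i)^{d/\rho'}\psi^i(\lambda_l^i\,\cdot)$. Then
\[
\sum_i\ip{\phi^i}{\psi^i}=\lim_l\Big\langle f_l,\sum_iW_l^i\psi_l^i\Big\rangle .
\]
Consider the map $(g^i)\mapsto\sum_iW_l^ig^i$, defined on those $g^i$ which are constant on each level set of $\psi_l^i$ and vanish where $\psi_l^i$ does. Its norm is at most $1$ from $\ell^1(L^1)$ to $L^1$, and from $\ell^1(L^\infty)$ to $L^\infty$. Its norm from $\ell^2(L^2)$ to $L^2$ is $1+o(1)$. Indeed, the domain has a fixed finite dimension, and each normalized cross term either vanishes, by disjointness of the supports, or tends to zero by \eqref{eq:RL}. By complex interpolation, its norm from $\ell^{\bar\rho'}(L^{\rho'})$ to $L^{\rho'}$ is at most $1+o(1)$. Therefore
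\[
\Big|\sum_i\ip{\phi^i}{\psi^i}\Big|\le\Big(\sum_i\|\psi^i\|_{L^{\rho'}}^{\bar\rho'}\Big)^{1/\bar\rho'},
\]
and the lemma follows by duality.
\end{proof}

\subsection{Conclusion of the proof}
Let $f_l$ be a normalized maximizing sequence. Suppose that, along a subsequence, we have found $J\ge0$ sequences $\gamma_l^i$ and profiles $\phi^i$ as in Lemma \ref{lem:bessel}. Put
\[
r_l^J=f_l-\sum_{i\le J}\gamma_l^i\phi^i,\qquad\omega_J=\limsup_l\omega(r_l^J).
\]
Then $(\gamma_l^i)^{-1}r_l^J\rightharpoonup0$ for $i\le J$. If $\omega_J=0$ we stop. Otherwise, along a further subsequence, there are $\gamma_l^{J+1}$ such that
\[
|P_0(\gamma_l^{J+1})^{-1}r_l^J(0)|\ge\omega_J/2,\qquad(\gamma_l^{J+1})^{-1}r_l^J\rightharpoonup\phi^{J+1}.
\]
Thus $\|\phi^{J+1}\|\ge c\,\omega_J$. The new sequence is orthogonal to the previous ones, because bounded relative parameters along a subsequence would force $\phi^{J+1}=0$. Hence $(\gamma_l^{J+1})^{-1}f_l\rightharpoonup\phi^{J+1}$, and the construction continues.

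Applying Lemma \ref{lem:split} $J$ times, and then \eqref{eq:ref}, we get
\[
M^\nu\le M^\nu\sum_{i\le J}\|\phi^i\|^\nu+C\omega_J^{(1-\theta)\nu},
\]
with $C$ independent of $J$. By Lemma \ref{lem:bessel}, either the process stops or $\omega_J\to0$, and in both cases
\[
1\le\sum_i\|\phi^i\|^\nu\le\max_i\|\phi^i\|^{\nu-\bar\rho}.
\]
Since $\nu>\bar\rho$, some profile has norm one. By uniform convexity, the corresponding sequence $(\gamma_l^i)^{-1}f_l$ converges strongly, and its limit is a maximizer. \qed

\section{Proof of Theorem \ref{thm:2}}

If $2\sigma/(\sigma-1)<q\le\infty$, then \eqref{eq:disp}, the $TT^*$ argument and Young's inequality give \eqref{eq:loc} with $p_0=2$. So the statements for $p>2$ follow from Theorem \ref{thm:1}. For $p=2$ and $q<\infty$, the Littlewood--Paley inequality gives $M<\infty$. The case $(p,q)=(2,\infty)$ is Lemma \ref{lem:fail} below. It remains to exclude maximizers for $p=2$ and large finite $q$.

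Let $\mu=\min\{1,k\}$. Fix $m\ge16$ so large that
\begin{equation}\label{eq:m}
\frac{2d}m\le\frac\mu2,\qquad\sigma\Big(1-\frac4m\Big)-\frac4m>1,
\end{equation}
and put $\alpha=4\mu/m\le\mu/4$. From now on $m\le q<\infty$ and $s=\frac{d-k}2-\frac dq$. \emph{The constants $C$ depend neither on $q$ nor on the parameter $\Lambda$ introduced below.} In particular, they do not involve $M$.

Let $V\subset\C^n$ be the orthogonal complement of the kernel of the seminorm in \eqref{eq:main}, endowed with the dual norm, and let $Z=L^2_tL^{q'}_x(V)$. All other norms are based on the Euclidean one. The operator
\[
SG=|D|^{-s}\int U(-t)G(t)\,dt
\]
has norm $M$ from $Z$ to $L^2$. Hence the \emph{deficit}
\[
\cD(G)=M^2\|G\|_Z^2-\|SG\|_{L^2}^2
\]
is non-negative. By duality, a maximizer gives $F\in Z$ with $\|F\|_Z=1$ and $\cD(F)=0$. Unless otherwise stated, $G$ and $G'$ are bounded, compactly supported, $V$-valued functions.

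\subsection{Kernel estimates}
Choose $0\le\beta\in C_c^\infty(\R^d\setminus\{0\})$ with $\sum_j\beta(2^{-j}\xi)=1$, and let
\[
K_j(t,x)=(2\pi)^{-d}\int e^{ix\cdot\xi}e^{ith(\xi)}|\xi|^{-2s}\beta(2^{-j}\xi)\,d\xi=2^{j(k+2d/q)}K_0(2^{jk}t,2^jx).
\]
Then $\ip{SG}{SG'}=\sum_j\ip{K_j*G}{G'}$, the convolution being in space-time. The rescaling
\[
G^j(t,x)=2^{-j(k/2+d/q')}G(2^{-jk}t,2^{-j}x)
\]
preserves $\|G\|_Z$ and $\ip{SG}{SG'}$, and $\ip{K_j*G}{G'}=\ip{K_0*G^j}{G'^j}$.

Let $Q_0=[0,1)^{1+d}$. Let $\Phi$ be a real, even Schwartz function on $\R^{1+d}$ whose Fourier multiplier is supported in the unit ball and equals $1$ on the ball of radius $1/2$. Write $\Phi_j=2^{j(k+d)}\Phi(2^{jk}t,2^jx)$. We measure $G$ at the $j$-th scale by
\[
A_j(G)=\|\Phi*G^j\|_{2,m'}^2=2^{-\kappa j}\|\Phi_j*G\|_{2,m'}^2,\qquad B_j(G)=\|1_{Q_0}*G^j\|_{2,m'}^2,
\]
where $\kappa=2d(\frac1m-\frac1q)\in[0,\mu/2]$.

The Fourier transform of $1_{Q_0}$ does not vanish on the closed unit ball. Hence there is a Schwartz function $\Omega$ such that $\Phi_j=\Phi_j*\Omega*1_{Q_0}$ for all $j\le0$. By Young's inequality,
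\begin{equation}\label{eq:AB}
A_j(G)\le CB_j(G)\le C\|G\|_Z^2\qquad(j\in\Z).
\end{equation}
Suppose that $G$ is supported in a time interval of length $1$. Then $\|1_{Q_0}*G\|_{1,m'}^2\le2B_0(G)$. Since $\|\Phi_j\|_{2,1}=C2^{jk/2}$, in this case we also have
\begin{equation}\label{eq:low}
A_j(G)\le C2^{(k-\kappa)j}B_0(G)\le C2^{\mu j/2}B_0(G)\qquad(j\le0).
\end{equation}

Set
\[
\Sigma(G,G')=\sum_{j\in\Z}\min\{1,2^{-\alpha j}\}\sqrt{A_j(G)A_j(G')}.
\]
Let $N=d+1$ and $H^{-N}=H^{-N}(\R^{1+d})$. The \emph{random grid} consists of the cubes $Q=Y+z+Q_0$, $z\in\Z^{1+d}$, where $Y$ is uniformly distributed in $Q_0$.

\begin{lem}\label{lem:ker}
\textup{(i)} If the time supports of $G$ and $G'$ are at distance at least $1$, then $|\ip{SG}{SG'}|\le C\Sigma(G,G')$.

\textup{(ii)} Summing over the cubes of the random grid,
\[
\Big|\E\sum_Q\|S(1_QG)\|_{L^2}^2-\|SG\|_{L^2}^2\Big|+\E\sum_Q\|1_QG\|_{H^{-N}}^2\le C\Sigma(G,G).
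\]
\end{lem}

\begin{proof}
For a kernel $L$, put $[L]=\big\||L|+|\nabla_{t,x}L|\big\|_{1,m/2}$. We first show that
\begin{equation}\label{eq:L}
|\ip{L*G}{G'}|\le C[L]\sum_{i\ge0}2^{-\mu i/2}\sqrt{A_i(G)A_i(G')}.
\end{equation}
Take a Schwartz function $\Psi$ with integral $1$ and spectrum in the ball of radius $1/2$, and dilate it as we did $\Phi$. Decompose $L=\sum_{i\ge0}L_i$, where $L_0=\Psi*L$ and $L_i=(\Psi_i-\Psi_{i-1})*L$. Then $\|L_i\|_{1,m/2}\le C2^{-\mu i}[L]$ and $L_i=\Phi_i*L_i*\Phi_i$. By Young's inequality,
\[
|\ip{L_i*G}{G'}|\le\|L_i\|_{1,m/2}\|\Phi_i*G\|_{2,m'}\|\Phi_i*G'\|_{2,m'}.
\]
This proves \eqref{eq:L}, since $\kappa\le\mu/2$.

Let $w=1+|t|+|x|$. Since $s$ stays in a bounded set, \eqref{eq:disp} gives $\|K_0(t)\|_{L^\infty}\le C(1+|t|)^{-\sigma}$. Since $h$ is locally Lipschitz, Plancherel's theorem gives $\|wK_0(t)\|_{L^2}\le C(1+|t|)$. By \eqref{eq:m}, the right-hand side of
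\[
\|w^{4/m}K_0(t)\|_{L^{m/2}}\le\|K_0(t)\|_{L^\infty}^{1-4/m}\|wK_0(t)\|_{L^2}^{4/m}
\]
is therefore integrable in $t$. Moreover, $K_0$ has compact space-time spectrum, so $\nabla_{t,x}K_0$ is the convolution of $K_0$ with a fixed Schwartz function. Hence
\[
\big\|w^{4/m}(|K_0|+|\nabla_{t,x}K_0|)\big\|_{1,m/2}\le C .
\]

Let $\Theta$ be a bounded Lipschitz function with $\Theta(0)=0$. For $j\ge0$, the function $\Theta(2^{-jk}t,2^{-j}x)$ and its gradient are bounded by $C\min\{1,2^{-\mu j}w\}\le C2^{-\alpha j}w^{4/m}$. So its product $L$ with $K_0$ satisfies $[L]\le C2^{-\alpha j}$. Apply \eqref{eq:L} to $G^j,G'^j$, with this $L$ if $j\ge0$ and with $L=K_0$ if $j<0$. Summing in $j$ and using $\alpha<\mu/2$, we find
\begin{equation}\label{eq:Theta}
\sum_{j<0}|\ip{K_j*G}{G'}|+\sum_{j\ge0}|\ip{(\Theta K_j)*G}{G'}|\le C\Sigma(G,G').
\end{equation}
The choice $\Theta=\min\{1,|t|\}$ proves (i).

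Two points with difference $X\in\R^{1+d}$ lie in the same cube of the random grid with probability $\Theta_0(X)=\prod_i(1-|X_i|)_+$. Thus
\[
\E\sum_Q\|S(1_QG)\|_{L^2}^2=\sum_j\ip{(\Theta_0K_j)*G}{G}.
\]
For $j<0$ we have $[\Theta_0K_j]\le C2^{jk}$, so these terms are controlled by \eqref{eq:L}. The bound for the first term in (ii) now follows from \eqref{eq:Theta} with $\Theta=1-\Theta_0$. The second term equals $\ip{(\Theta_0b)*G}{G}$, where $b\in C^1$ is the kernel of $(1-\Delta_{t,x})^{-N}$, and \eqref{eq:L} applies again.
\end{proof}

\subsection{A lower bound for the deficit}
The large parameter of the proof comes from the failure of the $L^2_tL^\infty_x$ estimate. For the wave and Schr\"odinger equations, this failure was proved by Montgomery-Smith \cite{MS} and by Guo, Li, Nakanishi and Yan \cite{GLNY}, using random paths. We give a short argument which works for general symbols. Let $\mathcal F$ be the set of all $f\in L^2$ such that $\widehat f$ has compact support in $\R^d\setminus\{0\}$, and let $s_\infty=(d-k)/2$.

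\begin{lem}\label{lem:fail}
For every unit vector $e\in\C^n$,
\[
\mathcal M:=\sup\Big\{\int_\R\sup_x|\ip{Uf(t,x)}e|^2\,dt:\ f\in\mathcal F,\ \|f\|_{\dot H^{s_\infty}}=1\Big\}=\infty .
\]
\end{lem}

\begin{proof}
Clearly $\mathcal M>0$; suppose that it is finite. Take $\phi\in\mathcal F$ with $\psi=\ip{U\phi}e\not\equiv0$. The function $\psi$ is continuous and tends to zero as $|x|\to\infty$. After a translation, a dilation and multiplication by a scalar, there is therefore $y\in\R^d$ such that
\[
\Re\big(\psi(t,0)-\psi(t,y)\big)\ge1\qquad(0\le t\le1).
\]
Let $f\in\mathcal F$ be normalized, $v=\ip{Uf}e$, and $\mathcal I=\int_{-T}^T\sup_x|v|^2\,dt$. Divide $[-T,T]$ into intervals $[t_\nu,t_\nu+\tau]$. Let $x_\nu$ maximize $|v(t_\nu,\cdot)|$, and set $b_\nu=v(t_\nu,x_\nu)$. With independent random signs $\epsilon_\nu$, define
\[
W(t,x)=\sum_\nu\epsilon_\nu b_\nu\,\psi\Big(\frac{t-t_\nu}\tau,\frac{x-x_\nu}{\tau^{1/k}}\Big).
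\]
Then $W=\ip{Ug}e$, where $g\in\mathcal F$, $\E g=0$ and $\E\|g\|_{\dot H^{s_\infty}}^2=\tau\sum_\nu|b_\nu|^2\|\phi\|_{\dot H^{s_\infty}}^2$.

Fix $t\in[t_\nu,t_\nu+\tau]$, with $b_\nu\ne0$. Let $X_0,X_1$ be the values of $\Re(\bar b_\nu W(t,\cdot))/|b_\nu|$ at $x_\nu$ and at $x_\nu+\tau^{1/k}y$. They have mean zero, so
\[
\E\max\{X_0,X_1\}=\tfrac12\E|X_0-X_1|\ge\tfrac12\E[\epsilon_\nu(X_0-X_1)]\ge\tfrac12|b_\nu| .
\]
Since $v$ is uniformly continuous, for $a>0$ we get
\[
\E\sup_x|v+aW|(t,x)\ge(1+a/2)|b_\nu|-o(1)\qquad(\tau\to0),
\]
uniformly in $t$ and $\nu$. Apply the definition of $\mathcal M$ to $f+ag$, take expectations, and let $\tau\to0$. By Jensen's inequality,
\[
(1+a/2)^2\,\mathcal I\le\mathcal M\big(1+a^2\|\phi\|_{\dot H^{s_\infty}}^2\,\mathcal I\big).
\]
We may choose $f$ and $T$ so that $\mathcal I\to\mathcal M$. The resulting inequality is false for small $a$.
\end{proof}

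We now place rearranged copies of a given source along the peaks of one of these large solutions.

\begin{lem}\label{lem:amp}
For every $\Lambda\ge1$ there is $q(\Lambda)<\infty$ such that the following holds for $q\ge q(\Lambda)$. Let $G=G_1+\dots+G_L$, where the $G_l$ are supported in disjoint translates of $Q_0$, all having the same time interval. Put $c_l=\iint G_l\,dx\,dt$ and $\cN^2=\sum_l\|G_l\|_{H^{-N}}^2$. Then
\[
\Lambda\|(c_l)\|_{\ell^{m'}}^2\le C\Big(M^2\|G\|_Z^2-\sum_l\|SG_l\|_{L^2}^2+C\cN^2\Big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:fail} and the compactness of the unit sphere of $\C^n$, there are $T\ge1$ and a finite family of functions $f\in\mathcal F$, normalized in $\dot H^{s_\infty}$, such that for each unit vector $e$ one of them satisfies
\begin{equation}\label{eq:big}
\int_{-T}^T\sup_x|\ip e{Uf(t,x)}|^2\,dt>2\Lambda .
\end{equation}
These objects depend on $\Lambda$ but not on $q$, and all derivatives of these solutions are bounded. For large $q$, each member of the family has $\|f\|_{\dot H^s}\le2$.

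Order the pieces so that $|c_1|\ge|c_2|\ge\cdots$, and fix $J\le L$ with $c_J\ne0$. Aligning the phases of a suitable coordinate, we find unimodular numbers $\omega_1,\dots,\omega_J$ such that
\[
c:=\sum_{l\le J}\omega_lc_l\quad\text{satisfies}\quad|c|\ge J|c_J|/n .
\]
Take $f$ as in \eqref{eq:big} for $e=c/|c|$. Let $R=R_0J^{3/(2\mu)}$, where $R_0\ge1$ will depend only on $\Lambda$. Consider the solution $u(t,x)=Uf(t/R^k,x/R)$, for which
\begin{equation}\label{eq:unorm}
\|u(0)\|_{\dot H^s}\le2R^{k/2+d/q}.
\end{equation}
For each integer $|\nu|\le TR^k$, choose $x_\nu$ to maximize the modulus of $b_\nu=\ip e{u(\nu,x_\nu)}$. Comparing \eqref{eq:big} with its Riemann sum, we have $\|b\|_{\ell^2}^2\ge\Lambda R^k$ if $R_0$ is large. Put $a_\nu=\bar b_\nu/\|b\|_{\ell^2}$.

Let $G_l^\circ$ be the translate of $G_l$ obtained by moving its cube onto $Q_0$, and let $z_l=(4l,0,\dots,0)\in\R^d$. Define the random source
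\[
H(t,x)=\sum_\nu\sum_{l\le L}a_\nu\,\omega_{\nu l}\,G_l^\circ(t-\nu,\;x-x_\nu-z_l-y_{\nu l}).
\]
Here the $y_{\nu l}$ have a fixed smooth density $\varrho$ supported in the unit ball. We take $\omega_{\nu l}=\omega_l$ for $l\le J$, while $\omega_{\nu l}$ is a random sign for $l>J$. All the random variables are independent.

Different values of $\nu$ occupy disjoint time intervals, and different values of $l$ occupy disjoint regions of space. Hence $\|H\|_Z=\|G\|_Z$. Since variances of independent vectors add, and $\|S\,\cdot\|_{L^2}$ is translation invariant,
\[
M^2\|G\|_Z^2\ge\E\|SH\|_{L^2}^2=\|S\E H\|_{L^2}^2+\sum_{l\le L}\|SG_l\|_{L^2}^2-\sum_{l\le J}\|S(\varrho*_xG_l^\circ)\|_{L^2}^2 .
\]
As $d-2s\ge k$, the Cauchy--Schwarz inequality in $\xi$ gives $\|\varrho(-\cdot)*_xUg\|_{C^N(\R^{1+d})}\le C\|g\|_{\dot H^s}$. By duality, $\|S(\varrho*_xG_l^\circ)\|_{L^2}\le C\|G_l\|_{H^{-N}}$. Thus
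\begin{equation}\label{eq:up}
\|S\E H\|_{L^2}^2\le M^2\|G\|_Z^2-\sum_l\|SG_l\|_{L^2}^2+C\cN^2 .
\end{equation}

To bound the left-hand side from below, we test $\E H$ against $u$. Only the indices $l\le J$ contribute. For these, on a fixed neighbourhood of $\overline{Q_0}$, the function $u(t+\nu,x+x_\nu+z_l+y_{\nu l})$ differs from the constant $u(\nu,x_\nu)$ by at most $C_\Lambda JR^{-\mu}$ in $C^N$. The constants contribute $\sum_\nu a_\nu\ip c{u(\nu,x_\nu)}=|c|\,\|b\|_{\ell^2}$. Moreover, $\sum_\nu|a_\nu|\le C_\Lambda R^{k/2}$ and $\sum_{l\le J}\|G_l\|_{H^{-N}}\le J^{1/2}\cN$. Therefore
\[
|\ip{\E H}u|\ge R^{k/2}\big(\sqrt\Lambda\,|c|-C_\Lambda J^{3/2}R^{-\mu}\cN\big)\ge R^{k/2}\big(\sqrt\Lambda\,|c|-\cN\big),
\]
once $R_0$ is fixed large enough. By \eqref{eq:unorm},
\[
\sqrt\Lambda\,|c|\le2R^{d/q}\|S\E H\|_{L^2}+\cN .
\]
Finally, take $q$ so large that $R_0^{d/q}\le2$ and $3d/(\mu q)\le1/m$. Then $R^{d/q}\le2J^{1/(2m)}$ for every $J$, and
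\[
\sqrt\Lambda\,|c_J|\le CJ^{-1+1/(2m)}\big(\|S\E H\|_{L^2}^2+\cN^2\big)^{1/2}.
\]
Insert \eqref{eq:up}, whose right-hand side does not depend on $J$. The lemma follows, because $m'(1-\frac1{2m})>1$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\eta=\alpha/(4k)$, let $\Lambda$ be large enough, and let $q\ge q(\Lambda)$. If $G,G'\in Z$ are supported in bounded time intervals $I,I'$ at distance $\Delta>0$, then
\begin{equation}\label{eq:key}
|\ip{SG}{SG'}|\le\frac C\Lambda\Big(\frac{|I||I'|}{\Delta^2}\Big)^\eta\sqrt{\cD(G)\cD(G')}.
\end{equation}
Moreover, if $G\in Z$ has bounded time support and $\cD(G)=0$, then $G=0$.
\end{prop}

\begin{proof}
Suppose first that $G$ and $G'$ are bounded and compactly supported. Apply Lemma \ref{lem:amp} to the pieces $1_QG$ in each time slab of the random grid, sum over the slabs, and take expectations. The integral of $G$ over $Q$ is the value of $1_{Q_0}*G$ at the upper corner of $Q$. By Jensen's inequality in the spatial shift of the grid (note that $2/m'\ge1$), the resulting left-hand side is at least $\Lambda B_0(G)$. The quantity $\|G\|_Z^2$ is additive over the slabs, because $p=2$. So Lemma \ref{lem:ker}(ii) gives
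\[
\Lambda B_0(G)\le C\cD(G)+C\Sigma(G,G).
\]
Applied to $G^j$, this reads
\begin{equation}\label{eq:rec}
\Lambda B_j(G)\le C\cD(G)+C\sum_{i\in\Z}\min\{1,2^{-\alpha(i-j)}\}A_i(G).
\end{equation}

Assume $|I|\le1$, and put $\mathcal B=\sum_{j\ge0}2^{-\alpha j/2}B_j(G)$, which is finite by \eqref{eq:AB}. Multiply \eqref{eq:rec} by $2^{-\alpha j/2}$ and sum over $j\ge0$. Using \eqref{eq:AB} for $i\ge0$ and \eqref{eq:low} for $i<0$, we get
\[
\Lambda\mathcal B\le C\cD(G)+C\sum_i\min\{1,2^{-\alpha i/2}\}A_i(G)\le C\cD(G)+C\mathcal B .
\]
For large $\Lambda$ it follows that $\mathcal B\le C\cD(G)/\Lambda$. By \eqref{eq:AB} and \eqref{eq:low} again, $A_j(G)\le C2^{\alpha j/2}\cD(G)/\Lambda$ for all $j\in\Z$. After a dyadic rescaling, for any bounded $I$ we have
\begin{equation}\label{eq:A}
A_j(G)\le\frac C\Lambda\big(2^j|I|^{1/k}\big)^{\alpha/2}\cD(G)\qquad(j\in\Z).
\end{equation}
To prove \eqref{eq:key}, rescale so that $1\le\Delta<2^k$, and insert \eqref{eq:A} in Lemma \ref{lem:ker}(i).

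Both \eqref{eq:key} and \eqref{eq:A} extend by density to elements of $Z$ with the given time supports. If $\cD(G)=0$, then \eqref{eq:A} gives $\Phi_j*G=0$ for all $j$, and so $G=0$.
\end{proof}

\subsection{Conclusion of the proof}
Let $\Lambda$ be large and $q\ge q(\Lambda)$. Suppose that $\|F\|_Z=1$ and $\cD(F)=0$. For bounded measurable real functions $\chi,\psi$ of $t$, define
\[
\cE(\chi,\psi)=M^2\int\chi\psi\,\|F(t)\|_{L^{q'}(V)}^2\,dt-\Re\ip{S(\chi F)}{S(\psi F)}.
\]
This symmetric bilinear form satisfies
\begin{equation}\label{eq:E}
0\le\cE(\chi,\chi)=\cD(\chi F)\le M^2\|\chi F\|_Z^2 .
\end{equation}
Since $\cE(1,1)=0$, the Cauchy--Schwarz inequality gives $\cE(1,\cdot)=0$. We also regard $\cE$ as a linear functional on finite sums of tensor products $\chi\otimes\psi$.

A \emph{bump} on a compact interval $I$ is a real Lipschitz function $\chi$, supported in $I$, with $|\chi'|\le1/|I|$. Let $e_*$ be the supremum of $\cE(\chi,\chi)$ over all bumps on all intervals. By \eqref{eq:E}, $e_*\le M^2$. If $\psi,\psi'$ are bumps on intervals $I,I'$ at distance $\Delta>0$, then Proposition \ref{prop:key} gives
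\begin{equation}\label{eq:sep}
|\cE(\psi,\psi')|\le\frac C\Lambda\Big(\frac{|I||I'|}{\Delta^2}\Big)^\eta e_* .
\end{equation}

Fix a bump $\chi$ on $I$, and put $\Gamma(t,t')=(\chi(t)-\chi(t'))^2$. As in the usual ground state representation, $\cE(1,\cdot)=0$ implies
\[
\cE(\Gamma)=-2\cE(\chi,\chi).
\]
We now perform a Whitney decomposition of $\Gamma$. For $j,a\in\Z$, let
\[
\ell_j=2^{-j}|I|,\qquad\varphi_{j,a}(t)=(1-|t/\ell_j-a|)_+,\qquad\Pi_j=\sum_{|a-b|\le3}\varphi_{j,a}\otimes\varphi_{j,b}.
\]
Then $0\le\Pi_j\le1$, with $\Pi_j=1$ for $|t-t'|\le2\ell_j$ and $\Pi_j=0$ for $|t-t'|\ge5\ell_j$. The function $\Pi_{j-1}-\Pi_j$ is affine in each variable on every square of the grid $\ell_j\Z^2$. Evaluating it at the nodes, we find
\[
\Pi_{j-1}-\Pi_j=\sum_{4\le|a-b|\le9}c_{ab}\,\varphi_{j,a}\otimes\varphi_{j,b},\qquad0\le c_{ab}\le1 .
\]
In each term of this sum, the two factors have supports at distance at least $2\ell_j$. After multiplication by $\Gamma$, only the pairs for which one of the two supports meets $I$ survive, both here and in $\Pi_j$.

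\emph{Small scales.} For $j\ge0$ there are $O(2^j)$ such pairs. For each of them, put $\widetilde\chi=\chi-\chi(a\ell_j)$, which is $O(2^{-j})$ on both supports, and write
\[
\Gamma=\widetilde\chi^2\otimes1-2\widetilde\chi\otimes\widetilde\chi+1\otimes\widetilde\chi^2 .
\]
Then $\Gamma\cdot(\varphi_{j,a}\otimes\varphi_{j,b})$ is a sum of three terms of the form $O(2^{-2j})\,\psi\otimes\psi'$, where $\psi,\psi'$ are bumps on the two supports. By the Cauchy--Schwarz inequality and by \eqref{eq:sep}, respectively,
\[
|\cE(\Gamma\Pi_j)|\le C2^{-j}e_*,\qquad|\cE(\Gamma(\Pi_{j-1}-\Pi_j))|\le\frac C\Lambda2^{-j}e_* .
\]

\emph{Large scales.} For $j<0$, the function $\Gamma(\Pi_{j-1}-\Pi_j)$ has $O(1)$ terms, and in each of them only one of the two supports meets $I$. Up to symmetry, such a term is $c_{ab}(\chi^2\varphi_{j,a})\otimes\varphi_{j,b}$. Its factors are bounded multiples of bumps on $I$ and on an interval of length $2\ell_j$ at distance at least $\ell_j$ from $I$. By \eqref{eq:sep},
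\[
|\cE(\Gamma(\Pi_{j-1}-\Pi_j))|\le\frac C\Lambda2^{\eta j}e_* .
\]
Also, $\Gamma(1-\Pi_j)$ is the sum of the $O(1)$ non-zero terms
\[
(\chi^2\varphi_{j,a})\otimes\Big(1-\sum_{|b-a|\le3}\varphi_{j,b}\Big)
\]
and of their transposes. In each of them, the second factor vanishes within distance $\ell_j$ of $I$. Since $F\in Z$, \eqref{eq:E} and the Cauchy--Schwarz inequality show that $\cE(\Gamma(1-\Pi_j))\to0$ as $j\to-\infty$.

Summing the telescopic series over $j\in\Z$, we obtain $2\cE(\chi,\chi)\le Ce_*/\Lambda$ for every bump $\chi$. Hence $2e_*\le Ce_*/\Lambda$. Fix $\Lambda$ larger than this constant $C$, and let $q_0=\max\{m,q(\Lambda)\}$. For $q\ge q_0$ we get $e_*=0$. By the last assertion of Proposition \ref{prop:key}, $\chi F=0$ for every bump $\chi$. This contradicts $\|F\|_Z=1$. \qed

\section{Proof of Theorem \ref{thm:3}}

Let $\pi_\pm(\xi)=\frac12(1\pm h(\xi)/|\xi|)$. These are complementary orthogonal projections, and
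\[
u:=Uf=e^{it|D|}\pi_+(D)f+e^{-it|D|}\pi_-(D)f .
\]
Let $u_1,\dots,u_n$ be the components of $u$ in any orthonormal basis of $\C^n$. By Minkowski's inequality and \eqref{eq:wave},
\begin{equation}\label{eq:mink}
\|u\|_{L^r}^2=\Big\|\sum_i|u_i|^2\Big\|_{L^{r/2}}\le\sum_i\|u_i\|_{L^r}^2\le W_d^2\|f\|_{\dot H^{1/2}}^2 .
\end{equation}
Thus $M\le W_d$.

For the opposite inequality, fix a unit vector $v$ with $\alpha_1v=v$. Such a vector exists, because $\alpha_1^2=1$ and $\alpha_2\alpha_1\alpha_2=-\alpha_1$. Let $w=e^{it|D|}g_++e^{-it|D|}g_-$ be a scalar wave whose space-time spectrum is a compact subset of $\{\tau^2=|\xi|^2,\ \tau+\xi_1\ne0\}$. The corresponding data are dense. Let $w^\lambda$, with data $g_\pm^\lambda$, be the image of $w$ under the Lorentz transformation which acts on the spectrum by
\[
(\tau+\xi_1,\ \tau-\xi_1,\ \xi_2,\dots,\xi_d)\mapsto\big(\lambda(\tau+\xi_1),\ \lambda^{-1}(\tau-\xi_1),\ \xi_2,\dots,\xi_d\big).
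\]
Both sides of \eqref{eq:wave} are unchanged. As $\lambda\to\infty$, we have $\xi/\tau\to(1,0,\dots,0)$ uniformly on the spectrum of $w^\lambda$. Hence $\pi_\pm(\xi)v\to v$ uniformly on the support of $\widehat{g_\pm^\lambda}$. The datum $f^\lambda=\sum_\pm\pi_\pm(D)(g_\pm^\lambda v)$ therefore satisfies
\[
\|f^\lambda\|_{\dot H^{1/2}}^2\le\|g_+\|_{\dot H^{1/2}}^2+\|g_-\|_{\dot H^{1/2}}^2,\qquad\|Uf^\lambda-w^\lambda v\|_{L^r}\to0,
\]
the second property by \eqref{eq:wave}. This proves $M\ge W_d$. The value $W_3^4=3/(4\pi)$ is Foschi's \cite{F}. He states it as $3/(16\pi)$ for the norm of $\dot H^{1/2}\times\dot H^{-1/2}$, whose square is twice that of the norm in \eqref{eq:wave}.

Finally, suppose that $f$ is a maximizer. Then equality holds in \eqref{eq:mink} for every orthonormal basis. Since $r/2>1$, for every unit vector $e$ the function $|\ip ue|^2$ is a constant multiple of $|u|^2$. By polarization, $uu^*=|u|^2P$ a.e., for a constant matrix $P$. So $u$ takes its values in a fixed line $\C v_0$.

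It follows that $v_0$ is an eigenvector of $h(\xi)$ for a.e.\ $\xi$ such that $\widehat f(\xi)\ne0$. The set of all $\xi$ for which $v_0$ is an eigenvector of $h(\xi)$ is a linear subspace. It has positive measure, so it is $\R^d$. Then $v_0$ is a common eigenvector of the invertible anticommuting matrices $\alpha_1$ and $\alpha_2$, which is impossible. \qed

\end{document}
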